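\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pay}{\textnormal{\textsc{Pay}}}
\newcommand{\Build}{\textnormal{\textsc{Build}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Simple Deterministic Algorithm for Dynamic Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Henzinger and Nanongkai [FOCS'19] proved that a $(1+\epsilon)f$-approximate weighted set cover can be maintained deterministically, as elements arrive and leave, in $O(f\log(Cn)/\epsilon^2)$ amortized time per update. In this bound $n$ is the largest size of the universe, $f$ is the largest number of sets containing one element, and $C$ is the ratio of the largest cost to the smallest. We give a short, self-contained proof of their theorem, which also lowers the update time to $O(f\log(Cn)/\epsilon)$.

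The algorithm runs the greedy primal-dual rule of Bar-Yehuda and Even in rounds, under a cap that doubles from each round to the next. At the $t$-th update it redoes the rounds that have few participants compared with the largest power of two dividing $t$. This schedule makes it affordable to recompute in the most naive way. The levels of sets, the passive elements, the deletion counters and the fast rebuilding subroutine of the original proof are no longer needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of set cover consists of a universe $\E$ of elements and a family $\cS$ of $m$ subsets of $\E$, each with a cost $c_s>0$. The task is to find a subfamily $\cI\subseteq\cS$ whose union is $\E$ and whose cost $c(\cI)=\sum_{s\in\cI}c_s$ is as small as possible. We write $\OPT$ for the minimum cost. If $C$ is the ratio of the largest cost to the smallest, then by scaling we may assume that
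\begin{equation}
\label{eq:costs}
c_s\in[1/C,1]\quad\text{for all } s\in\cS .
\end{equation}
In the dynamic version the universe changes over time, and an algorithm has to maintain a cover $\cI$ under the following operations.

\smallskip\noindent
\textsc{Preprocess}: The names and costs of the sets are given. The universe is empty.

\smallskip\noindent
\textsc{Insert}: A new element joins $\E$. It comes with the nonempty list of the sets that contain it.

\smallskip\noindent
\textsc{Delete}: A given element leaves $\E$. If it is inserted again later, it counts as a new element.

\smallskip
Insertions and deletions are called \emph{updates}, and after each one the algorithm reports the changes to $\cI$. Throughout, $n\ge2$ is an upper bound on $|\E|$, and no element lies in more than $f$ sets. The cover is \emph{$\alpha$-approximate} if $c(\cI)\le\alpha\cdot\OPT$ after every update. The \emph{amortized update time} is at most $\tau$ if, for every $T$, the first $T$ updates take at most $T\tau$ time altogether.

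\head{Perspective:}
A static $f$-approximation can be computed in linear time~\cite{BE81}. The first dynamic algorithms whose ratio depends only on $f$ achieved $O(f^2)$ and $O(f^3)$~\cite{BHI15,GKKP17,BCH17}. Abboud et al.~\cite{AAGPS19} reached $(1+\epsilon)f$ for unit costs, using randomization against an oblivious adversary. Bhattacharya, Henzinger and Nanongkai~\cite{BHN19} then obtained this ratio deterministically and for arbitrary costs, with amortized update time $O(f\log(Cn)/\epsilon^2)$.

Their algorithm is the basis of several later results (see Table~\ref{tab:results}). Combining it with local repair rules and potential functions removes the dependence on $n$~\cite{BHNW21,BSZ25}. Running its rebuilds in the background gives worst-case bounds~\cite{BHNW21,SUZ24}, and the bound of~\cite{SUZ24} is also independent of $C$. Recent work limits the number of sets that change in one update~\cite{BCP26,SU26}. These papers add machinery in order to get further guarantees. As far as we know, the original argument has remained the simplest proof of the theorem of~\cite{BHN19}. We give a much shorter proof of a slightly stronger statement.

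\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Reference} & \textbf{Ratio} & \textbf{Update time} & \textbf{Deterministic?} & \textbf{Weighted?}\\
\hline
\cite{BHI15} & $O(f^2)$ & $O(f\log(m+n))$ & yes & yes\\
\cite{AAGPS19} & $(1+\epsilon)f$ & $O(f^2\log n/\epsilon^5)$ & no & no\\
\cite{BHN19} & $(1+\epsilon)f$ & $O(f\log(Cn)/\epsilon^2)$ & yes & yes\\
\cite{BHNW21} & $(1+\epsilon)f$ & $O(f^2/\epsilon^3+f\log C/\epsilon^2)$ & yes & yes\\
\cite{BSZ25} & $(1+\epsilon)f$ & $O(f\log f/\epsilon+f/\epsilon^3+f\log C/\epsilon^2)$ & yes & yes\\
\cite{SUZ24} & $(1+\epsilon)f$ & $O(f\log n/\epsilon^2)$, worst case & yes & yes\\
\textbf{This paper} & $(1+\epsilon)f$ & $O(f\log(Cn)/\epsilon)$ & yes & yes\\
\hline
\end{tabular}
\caption{Selected bounds for dynamic set cover. Times are amortized unless stated otherwise.}
\label{tab:results}
\end{table}

\begin{theorem}
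\label{thm:main}
For every $0<\epsilon\le1$ there is a deterministic algorithm that maintains a $(1+\epsilon)f$-approximate minimum-cost set cover under insertions and deletions of elements, with amortized update time $O(f\log(Cn)/\epsilon)$.
\end{theorem}

Figures~\ref{fig:static} and~\ref{fig:update} contain the entire algorithm. The proof uses no outside result.

\subsection{Technical Overview}

\noindent\textbf{The Previous Approach:}
The algorithm of~\cite{BHN19} places sets and elements on $O(\log(Cn)/\epsilon)$ levels and ties the dual weight of an element to its level. A deleted element keeps its weight until a counter signals that part of the hierarchy must be rebuilt. Much of the proof deals with two difficulties. First, a new element may not fit into the dual solution with the weight that its level prescribes. It is therefore declared \emph{passive}, and an eight-step rebuilding procedure ensures that every passive element it touches either becomes active or moves out of the rebuilt levels. Second, rebuilding one level after another would lose a factor of the number of levels in the analysis. This is avoided by a separate subroutine, which predicts a target level for every set and keeps the sets in buckets as the predictions change.

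\head{Our Approach:}
We remove the first difficulty by splitting the weight of an element into separate \emph{payments}, one for each level. At level $i$ the uncovered elements take turns, and each pays as much as dual feasibility allows, up to a cap $b_i$. A payment is always legal, since it may be zero. A new element can therefore join every level by the same rule. An element that is still uncovered after level $i$ has paid the full cap, and this accounts, up to a constant factor, for whatever it pays at level $i+1$. So the caps can double, and $O(\log(Cn))$ levels suffice.

We remove the second difficulty by choosing when to rebuild. A level with $u$ elements can tolerate about $\epsilon u$ updates, but it also has to be rebuilt whenever a lower level is. With a separate counter for each level, these forced rebuilds may come at unrelated times. We use one clock for all levels. Roughly speaking, a level with $u$ elements is rebuilt when the time is divisible by a power of two that is at least $\epsilon u$. Two such times are at least $\epsilon u$ apart, so each level costs $O(f/\epsilon)$ per update, forced rebuilds included.

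\head{Sources of the Ideas:}
Keeping the dual weight of deleted elements and lazily rebuilding part of a hierarchy is the central idea of~\cite{BHN19}; related lazy schemes appear in~\cite{GP13,AAGPS19}. A payment is the step of Bar-Yehuda and Even~\cite{BE81} with a cap. Such a step is already applied to passive elements in~\cite{BHN19}, and geometrically growing dual increments are used in distributed covering algorithms~\cite{BEKS19}. Nested layers of uncovered points, of which a suffix is rebuilt, appear in dynamic clustering~\cite{BCLP23}. Scheduling rebuilds by a binary counter goes back to Bentley and Saxe~\cite{BS80}. Our contribution is to make the capped payment the only way of raising a weight, and to synchronize the rebuilds by comparing the sizes of the levels with a single binary counter.

\section{Set Cover in the Static Setting}
\label{sec:static}

We use \emph{levels} $0,\dots,L$ with \emph{caps} $b_0,\dots,b_L$, where
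\begin{equation}
\label{eq:caps}
L=\lceil\log_2(Cn)\rceil \quad\text{and}\quad b_i=2^{\,i-L},\qquad\text{so that}\quad b_0\le\frac1{Cn}\quad\text{and}\quad b_L=1 .
\end{equation}
Level $i$ stores a list $U_i$ of elements, initially empty, and a \emph{payment} $w_i(e)\in[0,b_i]$ for each $e\in U_i$. By convention, $w_i(e)=0$ for $e\notin U_i$, and $U_{L+1}=\emptyset$. For a collection $Y$ of elements, let $w_i(Y)=\sum_{e\in Y}w_i(e)$ and $w(Y)=\sum_i w_i(Y)$.

Each set $s$ stores its \emph{residual cost} $r(s)=c_s-w(s)$, which will never be negative. The set is \emph{tight} if $r(s)=0$. More specifically, it is \emph{$i$-tight} if $w_0(s)+\dots+w_i(s)=c_s$. An $i$-tight set is tight, and it stays $i$-tight as long as no payment at a level $\le i$ is cancelled. Our solution $\cI$ is always the family of tight sets. The first lemma is the usual duality argument.

\begin{lemma}
\label{lem:duality}
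We have $w(\E)\le\OPT$, and $c(\cI)$ is at most $f$ times the sum of all stored payments.
\end{lemma}

\begin{proof}
If $\cI^*$ is an optimal cover of $\E$, then $w(\E)\le\sum_{s\in\cI^*}w(s)\le c(\cI^*)$. Also $c(\cI)=\sum_{s\in\cI}w(s)$, and this sum counts each payment at most $f$ times.
\end{proof}

The static algorithm is the call $\Build(0,\E)$ of Figure~\ref{fig:static}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.7in}
\begin{tabbing}
00.\quad\=\qquad\=\kill
$\Pay(e,i)$:\\
01.\> Append $e$ to $U_i$, with $w_i(e)\leftarrow\min\{b_i,\ \min_{s\ni e}r(s)\}$.\\
02.\> Subtract $w_i(e)$ from $r(s)$ for every set $s\ni e$.\\[6pt]
$\Build(k,X)$:\\
03.\> \textsc{For} $i=k$ to $L$:\\
04.\>\> Call $\Pay(e,i)$ for each $e\in X$ in turn.\\
05.\>\> Remove from $X$ every element that lies in a tight set.
\end{tabbing}
\end{minipage}}
\caption{Making one payment, and building the levels $k,\dots,L$.}
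\label{fig:static}
\end{figure}

\begin{observation}
\label{obs:pay}
A call $\Pay(e,i)$ keeps all residual costs nonnegative. If it sets $w_i(e)<b_i$, or if $i=L$, then afterwards $e$ lies in a tight set.
\end{observation}

\begin{proof}
The payment is at most $\min_{s\ni e}r(s)$, and in both cases it equals this minimum. For $i=L$ the reason is that $r(s)\le c_s\le1=b_L$.
\end{proof}

\begin{lemma}
\label{lem:build}
Suppose that $\Build(k,X)$ is called while $U_k,\dots,U_L$ are empty. When it returns, $U_k$ equals the input $X$, we have $U_k\supseteq\dots\supseteq U_L$, and for every $i\in[k,L]$:
\begin{itemize}
\item[(a)] every $e\in U_{i+1}$ has $w_i(e)=b_i$;
\item[(b)] every $e\in U_i\setminus U_{i+1}$ lies in an $i$-tight set.
\end{itemize}
\end{lemma}

\begin{proof}
The list $U_i$ records $X$ at the start of round $i$, and $X$ only shrinks. By Observation~\ref{obs:pay}, an element survives round $i$ only if it paid $b_i$, which gives (a), and no element survives round $L$. Hence each $e\in U_i\setminus U_{i+1}$ was removed in round $i$, because it lay in a tight set. The levels above $i$ were empty at that moment, so that set is $i$-tight.
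\end{proof}

\section{The Dynamic Algorithm}
\label{sec:dynamic}

\subsection{Handling an update}

The elements of the current universe $\E$ are \emph{live}, and deleted elements are \emph{dead}. A dead element stays in each of its lists until that list is emptied. Until then its payment still counts toward $w(s)$ and $r(s)$ for the sets $s$ that contained it. The symbol $\OPT$ always refers to the live elements, and Lemma~\ref{lem:duality} remains valid with the same proof.

Preprocessing creates the empty lists and sets $r(s)=c_s$. We number the updates $t=1,2,\dots$ and define
\[
\delta=\epsilon/12,\qquad p(t)=\text{the largest power of two that divides } t .
\]
Update $t$ is handled as in Figure~\ref{fig:update}. If steps 04--06 are executed, we say that the levels $k,\dots,L$ are \emph{rebuilt at time $t$}. Between two rebuilds of level $i$, the list $U_i$ can only grow, and the payments already stored in it do not change.

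\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.7in}
\begin{tabbing}
00.\quad\=\qquad\=\kill
01.\> \textsc{If} the update inserts $e$, call $\Pay(e,i)$ for all $i=0,\dots,L$.\\
02.\> \textsc{If} the update deletes $e$, mark $e$ as dead.\\
03.\> Let $k\in[0,L]$ be the lowest level with $\delta|U_k|\le p(t)$. If there is none, stop.\\
04.\> Let $X$ consist of the live elements of $U_k$.\\
05.\> Empty $U_k,\dots,U_L$, adding each cancelled $w_i(e)$ back to $r(s)$ for all $s\ni e$.\\
06.\> Call $\Build(k,X)$.
\end{tabbing}
\end{minipage}}
\caption{The $t$-th update. In step 01 the element joins every list, even where it pays zero.}
\label{fig:update}
\end{figure}

\subsection{The invariants}

\begin{invariant}
\label{inv:nested}
We have $\E\subseteq U_0$ and $U_0\supseteq U_1\supseteq\dots\supseteq U_L$.
\end{invariant}

\begin{invariant}
\label{inv:cover}
For every $i\in[0,L]$, each live element of $U_i\setminus U_{i+1}$ lies in an $i$-tight set.
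\end{invariant}

\begin{lemma}
\label{lem:invariants}
Both invariants hold at step 03 and at the end of every update. In particular, $\cI$ covers $\E$.
\end{lemma}

\begin{proof}
They hold initially, and marking an element as dead preserves them. An inserted element joins all the lists, so Invariant~\ref{inv:cover} concerns it only for $i=L$, where Observation~\ref{obs:pay} applies. The insertion cancels no payment, so the other elements are unaffected.

Now consider steps 04--06. They leave the levels below $k$ untouched and replace $U_k$ by its live part. Together with Lemma~\ref{lem:build}, this gives Invariant~\ref{inv:nested}. For $i<k$, neither the live part of $U_i\setminus U_{i+1}$ nor the family of $i$-tight sets changes, so Invariant~\ref{inv:cover} persists. For $i\ge k$ it is Lemma~\ref{lem:build}(b).

Finally, since $\E\subseteq U_0$ and $U_{L+1}=\emptyset$, every live element belongs to some $U_i\setminus U_{i+1}$, and hence to a tight set.
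\end{proof}

Because the lists are nested, the levels that pass the test in step 03 are exactly $k,\dots,L$. That is,
\begin{equation}
\label{eq:rule}
\text{level $i$ is rebuilt at time $t$}\quad\Longleftrightarrow\quad \delta|U_i|\le p(t)\ \text{ at step 03 of update $t$.}
\end{equation}

\section{Analysis of the Dynamic Algorithm}
\label{sec:analysis}

We show that rule~\eqref{eq:rule} rebuilds each level rarely enough for the time bound and often enough for the approximation bound. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:invariants} and Theorems~\ref{thm:time} and~\ref{thm:approx}.

\subsection{Bounding the update time}

\begin{theorem}
\label{thm:time}
The first $T$ updates take $O(Tf\log(Cn)/\epsilon)$ time.
\end{theorem}

\begin{proof}
Each call to $\Pay$ creates one list entry. We spend $O(f)$ time on an entry in total: to create it, to test its element for membership in a tight set, and to scan and cancel it when its list is emptied. A set enters or leaves $\cI$ only when its residual cost changes, so this also pays for maintaining $\cI$ and reporting its changes. If we store the length of each list and keep $t$ in a binary counter, all other work takes $O(L)$ amortized time per update. It therefore suffices to show that each level $i$ receives $O(T/\delta)$ entries.

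Step 01 creates at most $T$ of them. Let $t_1<\dots<t_h\le T$ be the times at which level $i$ is rebuilt, and let $u_j$ be the number of entries that the $j$-th rebuild puts in $U_i$. Clearly $u_h\le T$. For $j<h$ we have two bounds.
\begin{itemize}
\item $\delta u_j\le p(t_j)$, since all these elements come from the list $U_k$ that passed the test at time $t_j$.
\item $\delta u_j\le p(t_{j+1})$, by~\eqref{eq:rule}, since they are all still in $U_i$ at step 03 of update $t_{j+1}$.
\end{itemize}
The smaller of the two powers of two $p(t_j)$ and $p(t_{j+1})$ divides both $t_j$ and $t_{j+1}$. Hence $\delta u_j\le t_{j+1}-t_j$, and summing gives $\sum_{j<h}u_j\le T/\delta$.
\end{proof}

\subsection{Bounding the approximation ratio}

\begin{theorem}
\label{thm:approx}
After every update, $c(\cI)\le(1+\epsilon)f\cdot\OPT$.
\end{theorem}

Consider the state at the end of update $t$. Let $\tau_i\le t$ be the last time at which level $i$ was rebuilt, with $\tau_i=0$ if there is none. We call $a_i=t-\tau_i$ the \emph{age} of level $i$. The next lemma says that the age of a level is small compared with its size, and that it limits the effect of the updates since the last rebuild.

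\begin{lemma}
\label{lem:age}
For every level $i$:
\begin{itemize}
\item[(a)] $a_i\le2\delta|U_i|$;
\item[(b)] at most $a_i$ elements of $U_i$ are dead;
\item[(c)] all but at most $a_i$ elements $e\in U_{i+1}$ are live and have $w_i(e)=b_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume that $a_i\ge1$, and let $q$ be the power of two with $a_i/2<q\le a_i$. One of the $a_i$ times in $(\tau_i,t]$ is a multiple of $q$. Level $i$ was not rebuilt at that time, so by~\eqref{eq:rule} we had $\delta|U_i|>q>a_i/2$. The list has not lost any element since.

(b) At the end of update $\tau_i$ every element of $U_i$ was live, and there have been at most $a_i$ deletions since.

(c) At the end of update $\tau_i$ there were no exceptions, by Lemma~\ref{lem:build}(a), or because the lists were empty if $\tau_i=0$. Every later rebuild had $k\ge i+1$. Such a rebuild leaves level $i$ untouched, and either leaves $U_{i+1}$ untouched or replaces it by its live part. So each exception was inserted or deleted by one of the last $a_i$ updates.
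\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\Delta=\sum_{i=0}^L b_ia_i$. By Lemma~\ref{lem:age}(b), the payments of the dead elements add up to at most $\Delta$. Lemma~\ref{lem:duality} then gives
\[
c(\cI)\le f\cdot\bigl(w(\E)+\Delta\bigr)\le f\cdot(\OPT+\Delta),
\]
and it remains to prove that $\Delta\le\epsilon\cdot\OPT$.

We have $b_0|\E|\le\OPT$. This is trivial if $\E$ is empty, and otherwise $b_0|\E|\le1/C\le\OPT$ by~\eqref{eq:caps} and~\eqref{eq:costs}. Parts (b) and (c) of Lemma~\ref{lem:age} now give, respectively,
\begin{align*}
b_0|U_0|&\le b_0|\E|+b_0a_0\le\OPT+\Delta,\\
b_{i+1}|U_{i+1}|&=2b_i|U_{i+1}|\le2w_i(\E)+2b_ia_i\qquad(0\le i<L).
\end{align*}
Adding these inequalities and using $w(\E)\le\OPT$, we obtain $\sum_{i=0}^L b_i|U_i|\le3(\OPT+\Delta)$. By Lemma~\ref{lem:age}(a),
\[
\Delta\le2\delta\sum_{i=0}^L b_i|U_i|\le6\delta\,(\OPT+\Delta)\le\frac{\epsilon}{2}\cdot\OPT+\frac{\Delta}{2},
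\]
where the last step uses $\delta=\epsilon/12$ and $\epsilon\le1$. Thus $\Delta\le\epsilon\cdot\OPT$.
\end{proof}

\head{Remark:}
Preprocessing takes $O(m+L)$ time, and costs and payments are only added, subtracted and compared. The algorithm does not use the values of $f$ or $m$, and a set with cost in $[1/C,1]$ can be created when it is first mentioned. It need not know $n$ either. Start with the guess $n=2$. Whenever an insertion would make $|\E|$ exceed the guess, double the guess, cancel all payments, reset the clock, and insert the live elements again. Over $T$ updates this adds fewer than $2T$ insertions, and the guess is at most twice the largest size of the universe, so Theorem~\ref{thm:main} still holds.

\end{document}
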